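\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\S{\mathcal S}
\def\G{\mathcal G}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\B{\mathrm B}
\def\e{\mathbf e}
\def\Rvgb{R_{\mathrm{vgb}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Barlow's regularity conditions\\ for percolation models with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sapozhnikov \cite{S17} proved that, in the correlated percolation models on $\Z^d$, $d\geq2$, of \cite{DRS}, all large balls of the infinite cluster are very good in the sense of Barlow \cite{Barlow}. We give a short proof of this theorem, with the same hypotheses and the same tail estimate. The proof rests on one elementary lemma: on a lattice with few defects per block, averaging over suitable product sets is almost a contraction for the rescaled $\ell^p$ norm of the gradient. Iterating the lemma with $p=2$ gives the Poincar\'e inequality. With $p=\infty$ it gives the bound on graph distances, and hence the volume growth. No isoperimetric inequality is needed, but the one in \cite{S17} is recovered from $p=1$.
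\end{abstract}

\section{Introduction}

Gaussian bounds for the random walk on a graph follow from volume doubling and a Poincar\'e inequality on all balls, by a theorem of Delmotte \cite{Delmotte}. Percolation clusters have irregular pieces of every size, so these hypotheses fail there. Barlow \cite{Barlow} showed that for large times it is enough to have them above a mesoscopic scale, and checked this for supercritical Bernoulli percolation. Sapozhnikov \cite{S17} checked it for the class of strongly correlated models introduced by Drewitz, R\'ath and Sapozhnikov \cite{DRS}.

The argument of \cite{S17} goes through isoperimetry. One constructs a lattice perforated on many scales and proves an isoperimetric inequality for it in the plane, using the connectivity of boundaries. This is lifted to higher dimensions by a selection of two dimensional slices, and then transferred to the cluster. Graph distances are controlled separately, by a path construction from \cite{DRS}.

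Here we replace all of these steps by a single estimate for averages of functions, Lemma~\ref{l:step}. We also prove the probabilistic estimate that \cite{S17} takes from \cite{DRS}. The only outside result in our proof of the main theorem is the mean ergodic theorem.

\subsection{General graphs}

Let $G$ be a locally finite graph. We write $\mathrm d_G$ for its graph distance, $\B_G(x,r)$ for the closed balls, and $\mu_x$ for the degree of $x$, and we regard $\mu$ as a measure on vertices. For a finite set of vertices $H$, let $E(H)$ be the set of edges with both ends in $H$. For a function $f$ on vertices, let $|\nabla f|(\{x,y\})=|f(x)-f(y)|$. For $p\in[1,\infty]$ we use the norms
\[
\|f\|_{p,H}=\|f\|_{\ell^p(H)},\qquad \|\nabla f\|_{p,H}=\big\|\,|\nabla f|\,\big\|_{\ell^p(E(H))},
\]
both with respect to counting measure.

\begin{definition}\label{def:vgb}(\cite[Definition~1.7]{Barlow})
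Fix $C_V,C_P>0$ and $C_W\geq1$. A ball $\B_G(y,r)$ of integer radius $r\geq1$ is $(C_V,C_P,C_W)$-\emph{good} if $\mu(\B_G(y,r))\geq C_Vr^d$ and every $f:\B_G(y,C_Wr)\to\R$ satisfies
\[
\min_{\alpha\in\R}\int_{\B_G(y,r)}(f-\alpha)^2\,d\mu\leq C_P\,r^2\,\|\nabla f\|^2_{2,\B_G(y,C_Wr)}.
\]
A ball $\B_G(x,R)$ is $(C_V,C_P,C_W)$-\emph{very good} if, for some $N_{\B_G(x,R)}\leq R^{\frac1{d+2}}$, all the balls $\B_G(y,r)\subseteq\B_G(x,R)$ with $N_{\B_G(x,R)}\leq r\leq R$ are $(C_V,C_P,C_W)$-good.
\end{definition}

\subsection{The model}

Let $d\geq2$. A configuration $\omega\in\{0,1\}^{\Z^d}$ determines the set $\S=\{x:\omega(x)=1\}$. All subsets of $\Z^d$ carry the nearest neighbor graph structure. For $r\in[0,\infty]$, $\S_r$ is the union of the connected components of $\S$ with $\ell^1$-diameter at least $r$. Around a vertex of $\S_\infty$, the balls of $\S$ and of $\S_\infty$ coincide. We write $\B(x,r)$, without subscript, for the closed $\ell^\infty$-ball in $\Z^d$, and define the event
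\[
\U(x,R)=\big\{\text{any two vertices of $\S_{R/10}\cap\B(x,R)$ are connected in $\S\cap\B(x,2R)$}\big\}.
\]

\subsubsection{Assumptions}

Let $0<a<b<\infty$, and let $\P^u$, $u\in(a,b)$, be probability measures on $\{0,1\}^{\Z^d}$. The conditions of \cite{DRS,S17} are as follows.

\begin{itemize}
\item[\bf P1] Each $\P^u$ is invariant and ergodic under the lattice shifts.
\item[\bf P2] The probability $\P^u[A]$ of an increasing event $A$ is non-decreasing in $u$.
\item[\bf P3] There are $R_{\mathrm P},L_{\mathrm P}<\infty$, $\varepsilon_{\mathrm P},\chi_{\mathrm P}>0$, and a function $f_{\mathrm P}$ with $f_{\mathrm P}(L)\geq e^{(\log L)^{\varepsilon_{\mathrm P}}}$ for $L\geq L_{\mathrm P}$, with the following property. Take integers $L\geq1$ and $R\geq R_{\mathrm P}$, vertices with $|x_1-x_2|_\infty\geq RL$, and $u,\widehat u\in(a,b)$ with $u\geq(1+R^{-\chi_{\mathrm P}})\widehat u$. For $i=1,2$, let $A_i$ be an event determined by $\omega$ in $\B(x_i,10L)$. Then
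\begin{align*}
\P^u[A_1\cap A_2]&\leq\P^{\widehat u}[A_1]\,\P^{\widehat u}[A_2]+e^{-f_{\mathrm P}(L)}&&\text{if both events are decreasing,}\\
\P^{\widehat u}[A_1\cap A_2]&\leq\P^{u}[A_1]\,\P^{u}[A_2]+e^{-f_{\mathrm P}(L)}&&\text{if both are increasing.}
\end{align*}
\item[\bf S1] For each $u$ there is $\Delta_{\mathrm S}=\Delta_{\mathrm S}(u)>0$ such that, for all large $R$, each of the events $\{\S_R\cap\B(0,R)\neq\emptyset\}$ and $\U(0,R)$ has $\P^u$-probability at least $1-e^{-(\log R)^{1+\Delta_{\mathrm S}}}$.
\item[\bf S2] The density $\eta(u)=\P^u[0\in\S_\infty]$ is positive and continuous in $u$.
\end{itemize}

\subsubsection{Examples and known results}

These conditions hold for supercritical Bernoulli percolation and for random interlacements. They also hold for the vacant set of random interlacements and the level sets of the Gaussian free field in the regime of local uniqueness, see \cite[Section~2]{DRS}. They imply a shape theorem \cite{DRS} and a quenched invariance principle \cite{PRS}. Alves and Sapozhnikov \cite{AS} later showed that {\bf P3} can be weakened with no change in the conclusions of \cite{DRS,PRS,S17}. Their work concerns the probabilistic input and relies on \cite{S17} for the geometry.

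\subsection{Main result}

We prove the following statement, which is \cite[Theorem~1.13]{S17}.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and suppose that {\bf P1}--{\bf P3} and {\bf S1}--{\bf S2} hold. Let $u\in(a,b)$ and $\theta\in(0,\frac1{d+2})$. There are constants $C_V,C_P,C_W$ depending on $u$, constants $c,C>0$ depending on $u$ and $\theta$, and random variables $\Rvgb(x)$, $x\in\Z^d$, such that
\begin{itemize}\itemsep0pt
\item[(a)] $\P^u$-almost surely, $\Rvgb(x)<\infty$ for all $x$;
\item[(b)] if $x\in\S_\infty$ and $R\geq\Rvgb(x)$, then $\B_{\S_\infty}(x,R)$ is $(C_V,C_P,C_W)$-very good, with $N_{\B_{\S_\infty}(x,R)}\leq R^\theta$;
\item[(c)] $\P^u[\Rvgb(x)\geq r]\leq Ce^{-c(\log r)^{1+\Delta_{\mathrm S}}}$ for all $x\in\Z^d$ and $r\geq1$.
\end{itemize}
\end{theorem}

For its applications to heat kernel bounds, Harnack inequalities and the local limit theorem, we refer to \cite{Barlow,BH,S17}.

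\subsection{About the proof}

Suppose that a cube of side $l$ contains at most $N$ defects, with $N$ much smaller than $l$. Delete all the coordinate hyperplanes that meet a defect. What is left, the \emph{core}, is a product set, and the axis-parallel lines through it avoid the defects. The cores of two adjacent cubes are almost translates of each other, so the averages of a function over them can be compared along straight segments. The resulting gradient estimate is the one valid without defects, up to a factor $1+CN/l$. Along the scales of the renormalization these factors have a finite product. Thus a function on the cluster can be averaged up to a scale on which no defects remain, and there the Poincar\'e inequality of $\Z^d$ applies. We never need to know the shape of the defects or how they separate the lattice.

Several ingredients are borrowed. The renormalization with sprinkling follows \cite{Sznitman,DRS}. The two monotone events on the bottom scale are a variant of those in \cite{DRS,S17}, and a summable loss per scale is already the mechanism of the distance bound in \cite{DRS}. Enlarging the cluster in a box by local connections is an idea of \cite{S17}. Armstrong and Dario \cite{AD} obtain functional inequalities for Bernoulli clusters by passing to a coarsened function on $\Z^d$. Comparison of averages over neighboring cells goes back to Kusuoka and Zhou \cite{KZ} in the analysis on fractals; see also \cite{Murugan}. Poincar\'e inequalities for sets with summably small holes are proved in \cite{MTW,EG}. The coordinate shadows of obstacles are discarded in \cite{EG}, and also in the multiscale flows of \cite{AT}. What we add is the averaging over cores and its use for all $p$ at once.

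\subsection{Structure of the paper}

Section~\ref{sec:lattice} introduces the averages and states the key Lemma~\ref{l:step}, whose proof is in Section~\ref{sec:step}. Section~\ref{sec:cluster} gives a deterministic criterion for a ball to be good. Section~\ref{sec:main} shows that the criterion is likely to hold and proves Theorem~\ref{thm:main}.

Constants $c,C$ may change at each occurrence. In Sections~\ref{sec:lattice} and \ref{sec:step} they depend only on $d$. In Section~\ref{sec:cluster} they may also depend on the bottom scale $L_0$, and in Section~\ref{sec:main} on the model, $u$ and $\theta$. They never depend on $p$ or on the level of the renormalization.

We often use Schur's test. Suppose that $|h(i)|\leq\sum_j\kappa(i,j)|h'(j)|$, where $\kappa\geq0$ has row sums at most $A$ and column sums at most $A'$. Then
\begin{equation}\label{eq:schur}
\|h\|_{\ell^p}\leq A^{1-\frac1p}(A')^{\frac1p}\,\|h'\|_{\ell^p},\qquad p\in[1,\infty].
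\end{equation}
For $p<\infty$ this follows by summing H\"older's inequality $|h(i)|^p\leq A^{p-1}\sum_j\kappa(i,j)|h'(j)|^p$ over $i$, and for $p=\infty$ it is obvious.

\section{Lattices with defects}\label{sec:lattice}

In this section we average a function over larger and larger boxes while keeping control of its gradient. No probability is involved.

\subsection{Good and bad boxes}

Let $k\geq3$ and $L_0\geq1$ be integers, to be fixed in Section~\ref{sec:main}, and put
\begin{equation}\label{eq:scales}
\gamma=\lceil1/\varepsilon_{\mathrm P}\rceil,\qquad r_n=2^{(n+k)^\gamma},\qquad l_n=r_n^{d+1},\qquad L_{n+1}=l_nL_n.
\end{equation}
Note that $r_n\geq2^{n+3}$. The \emph{$n$-boxes} are the sets $Q_n(z)=\Z^d\cap(L_nz+[0,L_n)^d)$, $z\in\Z^d$. Two of them are \emph{adjacent} if their indices are neighbors in $\Z^d$.

Suppose that some $0$-boxes have been declared \emph{bad of type $-$}, and some \emph{bad of type $+$}.

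\begin{definition}\label{def:bad}
For $\sigma\in\{-,+\}$, an $(n+1)$-box is \emph{bad of type $\sigma$} if more than $r_n^d$ of the $n$-boxes in it are bad of type $\sigma$. A box is \emph{good} if it is bad of neither type.
\end{definition}

Thus all but at most $2r_n^d$ of the $n$-boxes in a good $(n+1)$-box are good.

\subsection{Averages over cores}

Let $l,N\geq1$ be integers with $4N\leq l$, and write $X_z=\Z^d\cap(lz+[0,l)^d)$. Let $\G,\G'\subset\Z^d$ be finite sets such that
\begin{equation}\label{eq:few}
|X_z\setminus\G|\leq N\qquad\text{for all }z\in\G'.
\end{equation}
For $z\in\G'$, the \emph{core} of $X_z$ is
\[
X_z^\circ=\big\{x\in X_z:\ x(j)\neq w(j)\text{ for all }w\in X_z\setminus\G\text{ and }1\leq j\leq d\big\}.
\]
It has two properties.
\begin{itemize}\itemsep0pt
\item[(C1)] $X_z^\circ$ is a product set, obtained by deleting at most $N$ points from each factor of $X_z$.
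\item[(C2)] An axis-parallel line through a point of $X_z^\circ$ meets $X_z$ only in points of $\G$.
\end{itemize}
Property (C2) holds because two points on such a line share $d-1\geq1$ coordinates. In particular, $X_z^\circ\subseteq\G$. Write $\langle g\rangle_A$ for the arithmetic mean of $g$ over $A$, and for $g:\G\to\R$ define
\[
Tg(z)=\langle g\rangle_{X_z^\circ},\qquad z\in\G'.
\]

\begin{lemma}\label{l:step}
Under \eqref{eq:few}, for all $g:\G\to\R$ and $p\in[1,\infty]$,
\[
\|\nabla Tg\|_{p,\G'}\leq\Big(1+\frac{CN}l\Big)\,l^{1-\frac dp}\,\|\nabla g\|_{p,\G}.
\]
\end{lemma}

The proof is in Section~\ref{sec:step}.

\subsection{Iteration}

Let $s\geq1$, and let $V$ be a finite union of good $s$-boxes. For $0\leq n\leq s$, set
\[
\G_n=\{z:\ Q_n(z)\subseteq V\text{ and $Q_n(z)$ is good}\}.
\]

\begin{corollary}\label{cor:iterate}
There are probability measures $\lambda_z$ on $\G_0$, indexed by $z\in\G_s$, such that
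\begin{itemize}\itemsep0pt
\item[(a)] $\lambda_z$ is carried by $\{w:Q_0(w)\subseteq Q_s(z)\}$, and its atoms are at most $C(L_0/L_s)^d$;
\item[(b)] for all $g:\G_0\to\R$ and $p\in[1,\infty]$, the function $g_s(z)=\int g\,d\lambda_z$ satisfies
\[
\|\nabla g_s\|_{p,\G_s}\leq C\,(L_s/L_0)^{1-\frac dp}\,\|\nabla g\|_{p,\G_0}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $n<s$, condition \eqref{eq:few} holds with $\G=\G_n$, $\G'=\G_{n+1}$, $l=l_n$ and $N=2r_n^d$, and $N/l=2/r_n\leq\frac14$. Let $T_n$ be the corresponding operator, and define $\lambda_z$ by $\int g\,d\lambda_z=T_{s-1}\cdots T_0g(z)$. This measure has the support claimed in (a). By (C1), its atoms are at most $\prod_{n<s}l_n^{-d}(1-2/r_n)^{-d}$. By Lemma~\ref{l:step}, (b) holds with the constant $\prod_{n<s}(1+C/r_n)$. Both claims follow, since $r_n\geq2^{n+3}$.
\end{proof}

\section{Properties of the infinite cluster}\label{sec:cluster}

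We now specify the bad $0$-boxes in terms of $\S$, and apply Corollary~\ref{cor:iterate} to functions on $\S$. The configuration $\omega$ is fixed throughout the section.

\subsection{Events on the bottom scale}

Let $\delta>0$. We call $Q_0(w)$
\begin{itemize}\itemsep0pt
\item \emph{bad of type $-$}, unless some connected set $K_w\subseteq\S\cap\B(L_0w,4L_0)$ has at least $\delta L_0^d$ vertices in $Q_0(w)$ and in each of the $2d$ adjacent $0$-boxes;
\item \emph{bad of type $+$}, if $|\S_{L_0}\cap Q_0(w)|\geq2\delta L_0^d$.
\end{itemize}
For each good $0$-box, fix such a set $K_w$ and a vertex $v_w\in K_w\cap Q_0(w)$. The set $K_w$ meets the two boxes on opposite sides of $Q_0(w)$, so $K_w\subseteq\S_{L_0}$. It follows that
\begin{equation}\label{eq:meet}
K_w\cap K_{w'}\neq\emptyset\qquad\text{if $Q_0(w)$ and $Q_0(w')$ are good and adjacent.}
\end{equation}
Indeed, each of the two sets contains more than half of the vertices of $\S_{L_0}\cap Q_0(w)$.

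\begin{lemma}\label{l:pi}
Let $V$ and $\G_s$ be as in Corollary~\ref{cor:iterate}, and let $V^+=\bigcup_{x\in V}\B(x,4L_0)$. There are probability measures $\pi_z$ on $\S\cap Q_s(z)$, $z\in\G_s$, with atoms at most $CL_s^{-d}$, such that for all $f:\S\to\R$ and $p\in[1,\infty]$, the function $F(z)=\int f\,d\pi_z$ satisfies
\begin{equation}\label{eq:pi}
\|\nabla F\|_{p,\G_s}\leq C\,L_s^{1-\frac dp}\,\|\nabla f\|_{p,\S\cap V^+}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_z$ be the image of $\lambda_z$ under the injective map $w\mapsto v_w$, and put $g(w)=f(v_w)$, so that $F=g_s$. For neighbors $w,w'\in\G_0$, the set $K_w\cup K_{w'}\subseteq\S\cap V^+$ is connected by \eqref{eq:meet}. Hence
\[
|g(w)-g(w')|\leq\sum_{e\in E(K_w\cup K_{w'})}|\nabla f|(e).
\]
The row and column sums of this kernel are bounded in terms of $d$ and $L_0$. So \eqref{eq:schur} gives $\|\nabla g\|_{p,\G_0}\leq C\|\nabla f\|_{p,\S\cap V^+}$, and Corollary~\ref{cor:iterate} completes the proof.
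\end{proof}

\subsection{Poincar\'e inequality}

Call an $s$-box $Q_s(z)$ \emph{perfect} if it is good and $\U(L_sz,2L_s)$ occurs.

\begin{proposition}\label{prop:poincare}
There is $C_1=C_1(d,L_0)\geq1$ with the following property. Let $s\geq1$, $y\in\S_\infty$, and let $r\geq L_s^d$ be real. Suppose that all the $s$-boxes contained in $\B(y,3r)$ are perfect. Then the cluster of $y$ has a finite subset $\C=\C(y,r)$ such that
\[
\B_\S(y,r)\subseteq\C,\qquad |\C|\geq r^d/C_1,
\]
and, for all $f:\C\to\R$ and $p\in[1,\infty]$,
\begin{equation}\label{eq:poincare}
\min_{\alpha\in\R}\|f-\alpha\|_{p,\C}\leq C_1\,r\,\|\nabla f\|_{p,\C}.
\end{equation}
\end{proposition}

\begin{proof}
Write $L=L_s$, and let $\K$ be the cluster of $y$. Let $z_0$ be the index with $y\in Q_s(z_0)$, and set
\[
m=\lceil r/L\rceil,\qquad\Lambda=\B(z_0,m),\qquad V=\bigcup_{z\in\Lambda}Q_s(z).
\]
Then $\B(y,r)\subseteq V\subseteq\B(y,3r)$. So all the $s$-boxes of $V$ are perfect, and Lemma~\ref{l:pi} applies with $\G_s=\Lambda$.

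\medskip
\emph{Step 1: all the $\pi_z$ are carried by $\K$.}
Let $\K'$ be a component of $\S$ charged by one of these measures, and let $f$ be its indicator. The right-hand side of \eqref{eq:pi} vanishes, so $\pi_z(\K')$ takes the same positive value for all $z\in\Lambda$. Thus $\K'$ meets every $s$-box of $V$. In particular it has diameter at least $L$ and meets $Q_s(z_0)$. Since $\U(Lz_0,2L)$ occurs, $\K'=\K$.

\medskip
\emph{Step 2: the set $\C$.}
Let $z\in\Lambda$. By $\U(Lz,2L)$, the non-empty set $\K\cap\B(Lz,2L)$ lies in a single component $U_z$ of $\S\cap\B(Lz,4L)$. We have $U_z\subseteq\K$, $\pi_z(U_z)=1$ and $|U_z|\leq(9L)^d$. Define
\[
\C=\bigcup_{z\in\Lambda}U_z.
\]
As $4L_0\leq L$, we have $\C\supseteq\K\cap V^+\supseteq\B_\S(y,r)$. The supports of the $\pi_z$ are disjoint, and each has at least $cL^d$ points. Therefore $|\C|\geq cL^d|\Lambda|\geq cr^d$.

\medskip
\emph{Step 3: the inequality.}
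Extend $f:\C\to\R$ to $\S$ by zero, and let $F(z)=\int f\,d\pi_z$. An edge of $\S\cap V^+$ either has both ends in $\K\cap V^+\subseteq\C$, or has both ends outside $\K$, where $f=0$. So \eqref{eq:pi} gives
\begin{equation}\label{eq:A}
\|\nabla F\|_{p,\Lambda}\leq CL^{1-\frac dp}\|\nabla f\|_{p,\C}.
\end{equation}
For each $x\in\C$ choose $z(x)\in\Lambda$ with $x\in U_{z(x)}$, and set $\widetilde f(x)=F(z(x))$. Since $U_z$ is connected and carries $\pi_z$,
\[
|f(x)-\widetilde f(x)|\leq\sum_{e\in E(U_{z(x)})}|\nabla f|(e).
\]
The row and column sums here are at most $CL^d$. Also, each $z$ is chosen by at most $(9L)^d$ vertices $x$. Hence, for any $\alpha\in\R$,
\begin{equation}\label{eq:B}
\|f-\widetilde f\|_{p,\C}\leq CL^d\|\nabla f\|_{p,\C},\qquad
\|\widetilde f-\alpha\|_{p,\C}\leq(9L)^{\frac dp}\|F-\alpha\|_{p,\Lambda}.
\end{equation}

It remains to use the usual Poincar\'e inequality in the cube $\Lambda$, whose proof we recall. Let $M_j$ be the operator of averaging along the lines of $\Lambda$ in direction $j$. It is a contraction of $\ell^p(\Lambda)$, and $\|F-M_jF\|_{p,\Lambda}\leq(2m+1)\|\nabla F\|_{p,\Lambda}$ by \eqref{eq:schur}. Since $F-\langle F\rangle_\Lambda=\sum_jM_1\cdots M_{j-1}(F-M_jF)$, we get
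\begin{equation}\label{eq:C}
\|F-\langle F\rangle_\Lambda\|_{p,\Lambda}\leq d(2m+1)\|\nabla F\|_{p,\Lambda}.
\end{equation}
Together, \eqref{eq:A}--\eqref{eq:C} yield
\[
\|f-\langle F\rangle_\Lambda\|_{p,\C}\leq C(L^d+mL)\|\nabla f\|_{p,\C}\leq Cr\|\nabla f\|_{p,\C}.\qedhere
\]
\end{proof}

\subsection{Graph distance and volume}

Put
\begin{equation}\label{eq:constants}
C_W=\lceil2C_1\rceil,\qquad C_V=C_1^{-1}C_W^{-d},\qquad C_P=2d\,C_1^2.
\end{equation}

\begin{corollary}\label{cor:good}
Let $s\geq1$ be such that $L_s\geq C_W$. Let $y\in\S_\infty$, and let $r\geq L_s^{d+1}$ be an integer. If all the $s$-boxes contained in $\B(y,3r)$ are perfect, then $\B_\S(y,r)$ is $(C_V,C_P,C_W)$-good.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:poincare} applies with every radius $\rho\in[L_s^d,r]$. The function $f=\mathrm d_\S(y,\cdot)$ is finite on $\C(y,\rho)$, vanishes at $y$, and has $|\nabla f|\leq1$. By \eqref{eq:poincare} with $p=\infty$, it is at most $2C_1\rho$ on $\C(y,\rho)$. Thus
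\begin{equation}\label{eq:sandwich}
\B_\S(y,\rho)\subseteq\C(y,\rho)\subseteq\B_\S(y,C_W\rho).
\end{equation}
Recall that $1\leq\mu_x\leq2d$ on $\S_\infty$. Taking $\rho=r/C_W\geq L_s^d$ in \eqref{eq:sandwich}, we find
\[
\mu(\B_\S(y,r))\geq|\C(y,r/C_W)|\geq C_Vr^d.
\]
Taking $\rho=r$ and using \eqref{eq:poincare} with $p=2$, we find, for any $f:\B_\S(y,C_Wr)\to\R$,
\[
\min_\alpha\int_{\B_\S(y,r)}(f-\alpha)^2d\mu\leq2d\,\min_\alpha\|f-\alpha\|^2_{2,\C(y,r)}\leq C_P\,r^2\|\nabla f\|^2_{2,\B_\S(y,C_Wr)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Corollary~\ref{cor:good}, we only have to show that large boxes are likely to be perfect. Fix $u\in(a,b)$ and put $\delta=\frac34\eta(u)$. The next lemma is a version of \cite[Lemmas~4.2 and 4.4]{DRS}, and its proof uses the same method.

\begin{lemma}\label{l:prob}
The integers $k$ and $L_0$ in \eqref{eq:scales} can be chosen so that, for all $n\geq0$ and $z\in\Z^d$,
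\[
\P^u[Q_n(z)\text{ is not good}]\leq2e^{-2^n}.
\]
\end{lemma}

\begin{proof}
Define the parameters
\[
u_n^\pm=u\prod_{j\geq n}\big(1+r_j^{-\chi_{\mathrm P}}\big)^{\pm1},
\]
so that $u_0^-\leq u_n^-\leq u\leq u_n^+\leq u_0^+$. As $k\to\infty$, both $u_0^-$ and $u_0^+$ tend to $u$. By {\bf S2} we can fix $k\geq3$ such that
\[
r_0\geq R_{\mathrm P},\qquad u_0^\pm\in(a,b),\qquad\eta(u_0^-)>\delta,\qquad\eta(u_0^+)<2\delta.
\]
For $\sigma\in\{-,+\}$, let $\varphi_n^\sigma=\P^{u_n^\sigma}[Q_n(0)\text{ is bad of type }\sigma]$. By induction on $n$, being bad of type $-$ is a decreasing event and being bad of type $+$ is an increasing one. So by {\bf P1} and {\bf P2} it suffices to prove that $\varphi_n^\sigma\leq e^{-2^n}$.

\medskip
\emph{Recursion.}
The event $\{x\in\S_{L_0}\}$ is determined by $\omega$ in $\B(x,L_0)$. Hence both types of badness of $Q_n(z)$ are determined by $\omega$ in $\B(L_nz,10L_n)$. Any subset of $\Z^d$ with more than $r_n^d$ points contains two points at $\ell^\infty$-distance at least $r_n$. So a bad $(n+1)$-box contains two bad $n$-boxes of the same type as itself whose corners are at distance at least $r_nL_n$. A union bound over such pairs and {\bf P3}, with $R=r_n$ and $L=L_n$, give
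\begin{equation}\label{eq:recursion}
\varphi_{n+1}^\sigma\leq l_n^{2d}\Big((\varphi_n^\sigma)^2+e^{-f_{\mathrm P}(L_n)}\Big).
\end{equation}

\emph{Bottom scale.}
We claim that $\varphi_0^\pm\to0$ as $L_0\to\infty$. By {\bf P1} and the mean ergodic theorem \cite[Chapter~6]{Krengel}, for every $u'\in(a,b)$ and fixed $M\in[1,\infty]$,
\[
L_0^{-d}\,|\S_M\cap Q_0(0)|\longrightarrow\P^{u'}[0\in\S_M]\qquad\text{in $\P^{u'}$-probability.}
\]
Thus, with $\P^{u_0^-}$-probability tending to one, $Q_0(0)$ and its $2d$ adjacent boxes each contain at least $\delta L_0^d$ vertices of $\S_\infty$. By {\bf S1}, $\U(0,2L_0)$ also has probability tending to one. On this event all those vertices lie in one component of $\S\cap\B(0,4L_0)$. So $\varphi_0^-\to0$.

Next, $\S_M$ decreases to $\S_\infty$ as $M\to\infty$, so $\P^{u_0^+}[0\in\S_M]<2\delta$ for some finite $M$. Since $\S_{L_0}\subseteq\S_M$ for $L_0\geq M$, we get $\varphi_0^+\to0$.

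\medskip
\emph{Induction.}
The numbers
\[
\beta_n=1+\sum_{j\geq n}2^{-j-1}\log\big(2l_j^{2d}\big)
\]
are finite and do not depend on $L_0$. By \eqref{eq:scales}, $(\log L_n)^{\varepsilon_{\mathrm P}}\geq cn^{1+\varepsilon_{\mathrm P}}$ with $c$ independent of $L_0$. So if $L_0\geq L_{\mathrm P}$, then $f_{\mathrm P}(L_n)\geq\beta_02^{n+1}$ for all $n$ beyond a threshold independent of $L_0$. For the finitely many remaining $n$, the same holds once $L_0$ is large. We can therefore fix $L_0$ such that
\[
\varphi_0^\pm\leq e^{-\beta_0}\qquad\text{and}\qquad f_{\mathrm P}(L_n)\geq\beta_02^{n+1}\quad\text{for all }n\geq0.
\]
If $\varphi_n^\sigma\leq e^{-\beta_n2^n}$, then \eqref{eq:recursion} gives
\[
\varphi_{n+1}^\sigma\leq2l_n^{2d}\,e^{-\beta_n2^{n+1}}=e^{-\beta_{n+1}2^{n+1}}.
\]
Hence $\varphi_n^\sigma\leq e^{-\beta_n2^n}\leq e^{-2^n}$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
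Take $k$ and $L_0$ from Lemma~\ref{l:prob}, and $C_V,C_P,C_W$ from \eqref{eq:constants}. For a large integer $R$, let $s=s(R)$ be the largest integer with
\begin{equation}\label{eq:s}
L_s^{d+1}\leq R^\theta.
\end{equation}
Fix an integer $R_*$ such that $s\geq1$ and $L_s\geq C_W$ for all $R\geq R_*$. For such $R$, let $\mathcal H(x,R)$ be the event that all the $s$-boxes contained in $\B(x,4R)$ are perfect. Define $\Rvgb(x)$ as the least integer $R'\geq R_*$ such that $\mathcal H(x,R)$ occurs for every integer $R\geq R'$, and as $\infty$ if there is none.

To prove (b), let $x\in\S_\infty$ and $R\geq\Rvgb(x)$. Replacing $R$ by $\lfloor R\rfloor$, we may assume that $R$ is an integer. If $\B_\S(y,r)\subseteq\B_\S(x,R)$ and $L_s^{d+1}\leq r\leq R$, then $y\in\S_\infty$ and $\B(y,3r)\subseteq\B(x,4R)$. By Corollary~\ref{cor:good}, $\B_\S(y,r)$ is good. So (b) holds with $N_{\B_{\S_\infty}(x,R)}=L_s^{d+1}\leq R^\theta$.

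By \eqref{eq:scales}, $\log L_n$ is of order $n^{\gamma+1}$ as $n\to\infty$. For all large $R$ we thus have $2^s\geq(\log L_s)^{1+\Delta_{\mathrm S}}$ and, by the maximality of $s$,
\[
\log L_s\geq c\log L_{s+1}\geq c\log R.
\]
Lemma~\ref{l:prob}, {\bf S1} and a union bound now give, for large $R$,
\[
\P^u[\mathcal H(x,R)^c]\leq(9R)^d\Big(2e^{-2^s}+e^{-(\log2L_s)^{1+\Delta_{\mathrm S}}}\Big)\leq Ce^{-c(\log R)^{1+\Delta_{\mathrm S}}}.
\]
If $\Rvgb(x)\geq r>R_*$, then $\mathcal H(x,R)$ fails for some integer $R\geq r-1$. Summing over $R$ and adjusting the constants proves (c), and (a) follows from (c).
\end{proof}

\begin{remark}
In \cite{S17} the theorem is deduced from an isoperimetric inequality. We did not need it, but it follows from the case $p=1$ of our estimates. In the setting of Proposition~\ref{prop:poincare}, let $A\subseteq\C$ with $|A|\leq\frac12|\C|$, and let $\partial A$ be the set of edges between $A$ and $\C\setminus A$. Then
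\begin{equation}\label{eq:iso}
|\partial A|\geq c\,\min\big\{|A|^{\frac{d-1}d},\ L_s^{-d}|A|\big\}.
\end{equation}
To see this, put $q=\frac d{d-1}$. We use the Sobolev inequality $\min_\alpha\|F-\alpha\|_{q,\Lambda}\leq C(d)\|\nabla F\|_{1,\Lambda}$, valid for every function $F$ on a cube $\Lambda\subset\Z^d$. It is the functional form of the edge-isoperimetric inequality in a cube \cite{BL}. Let $f$ be the indicator of $A$. By \eqref{eq:A} and \eqref{eq:B}, for a suitable $\alpha$,
\[
\|f-\widetilde f\|_{1,\C}\leq CL_s^d|\partial A|,\qquad\|\widetilde f-\alpha\|_{q,\C}\leq C|\partial A|.
\]
We have $|f-\alpha|\geq\frac12$ on $A$ or on $\C\setminus A$, hence on at least $|A|$ vertices. At each of them, $|f-\widetilde f|$ or $|\widetilde f-\alpha|$ is at least $\frac14$. Markov's inequality gives $|A|\leq CL_s^d|\partial A|+C|\partial A|^q$, which implies \eqref{eq:iso}.

Now let $\epsilon\in(0,\frac1d]$ and $r\geq L_s^{1/\epsilon}$. Since $|A|\leq Cr^d$, \eqref{eq:iso} gives $|\partial A|\geq c|A|^{\frac{d-1}d+\epsilon}r^{-\epsilon d}$. Replacing the exponent $d+1$ in \eqref{eq:s} by $\max\{d+1,1/\epsilon\}$ and recalling \eqref{eq:sandwich}, we also obtain \cite[Proposition~4.3]{S17} on very regular balls.
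\end{remark}

\section{Proof of Lemma~\ref{l:step}}\label{sec:step}

Let $z$ and $z'=z+\e_i$ belong to $\G'$, where $\e_i$ is a coordinate vector. We compare the two cores through their common part
\[
W=X_z^\circ\cap\big(X_{z'}^\circ-l\e_i\big),\qquad W'=W+l\e_i\subseteq X_{z'}^\circ.
\]
By (C1), we can write $X_z^\circ=A_1\times\dots\times A_d$ and $W=W_1\times\dots\times W_d$, where
\[
W_j\subseteq A_j,\qquad|A_j\setminus W_j|\leq N,\qquad|W_j|\geq l-2N\geq l/2.
\]

\medskip
\emph{From $W$ to $W'$.}
For $x\in W$, let $[x,x+l\e_i]$ be the straight lattice path from $x$ to $x+l\e_i$. It lies in $\G$, by (C2) applied to $x$ in $X_z$ and to $x+l\e_i$ in $X_{z'}$. Therefore
\begin{equation}\label{eq:segments}
|\langle g\rangle_W-\langle g\rangle_{W'}|\leq\frac1{|W|}\sum_{x\in W}\ \sum_{e\in[x,x+l\e_i]}|\nabla g|(e).
\end{equation}

\emph{From the core to $W$.}
We shrink one factor at a time. Let
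\[
D_j=W_1\times\dots\times W_j\times A_{j+1}\times\dots\times A_d,
\]
so that $D_0=X_z^\circ$ and $D_d=W$. The sets $D_{j-1}$ and $D_j$ are met by the same lines in direction $j$, and there are at least $(l/2)^{d-1}$ such lines. Let $I$ be the intersection of one of them with $X_z$. By (C2), $I\subseteq\G$. Passing from $D_{j-1}\cap I$ to $D_j\cap I$ removes a fraction at most $2N/l$ of the points. This changes the mean of $g$ by at most
\[
\frac{2N}l\Big(\max_Ig-\min_Ig\Big)\leq\frac{2N}l\sum_{e\in E(I)}|\nabla g|(e).
\]
Now average over the lines and sum over $j$. Each edge belongs to at most one of the segments $I$ that occur, so
\begin{equation}\label{eq:shrink}
|\langle g\rangle_{X_z^\circ}-\langle g\rangle_W|\leq\frac{2^dN}{l^d}\sum_{e\in E(X_z\cap\G)}|\nabla g|(e).
\end{equation}
The same argument bounds $|\langle g\rangle_{X_{z'}^\circ}-\langle g\rangle_{W'}|$, with $z'$ in place of $z$.

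\medskip
\emph{Summation.}
By \eqref{eq:segments} and \eqref{eq:shrink},
\[
|Tg(z)-Tg(z')|\leq\sum_{e\in E(\G)}\kappa(\{z,z'\},e)\,|\nabla g|(e),
\]
where
\[
\kappa(\{z,z'\},e)=\frac{|\{x\in W:\ e\in[x,x+l\e_i]\}|}{|W|}+\frac{2^dN}{l^d}\,\mathbf 1\big\{e\in E(X_z)\cup E(X_{z'})\big\}.
\]
Each path has $l$ edges and each cube has at most $dl^d$ edges. So the row sums of $\kappa$ are at most
\[
l+d\,2^{d+1}N\leq\Big(1+\frac{CN}l\Big)\,l.
\]
For the column sums, fix an edge $e$ in direction $i$. It lies on $[x,x+l\e_i]$ for exactly $l$ points $x\in\Z^d$, and each such $x$ determines the pair $\{z,z'\}$. Moreover, $e\in E(X_z)\cup E(X_{z'})$ for at most $2d$ pairs of neighbors $\{z,z'\}$. Since $|W|\geq(l-2N)^d$ and $N/l\leq\frac14$, the column sums are at most
\[
\frac l{(l-2N)^d}+\frac{d\,2^{d+1}N}{l^d}\leq\Big(1+\frac{CN}l\Big)\,l^{1-d}.
\]
The lemma now follows from \eqref{eq:schur}, because $l^{1-\frac1p}\,(l^{1-d})^{\frac1p}=l^{1-\frac dp}$.\qed

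\end{document}
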